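\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\md}{m_{\mathrm{diag}}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Diagonal universal forms and indecomposables]{Diagonal universal forms and the number of indecomposables in real quadratic orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the least rank of a diagonal universal quadratic form over a real quadratic order of discriminant $\Delta$ equals the number of its indecomposables modulo totally positive units, up to a factor $\Delta^{o(1)}$. Blomer and Kala asked whether this factor is bounded. We prove that it is for all real quadratic fields with a unit of negative norm. We also prove that it is unbounded for orders in general and, assuming the $abc$ conjecture, for maximal orders.
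\end{abstract}

\maketitle

\section{Introduction}

A totally positive definite quadratic form over a ring of algebraic integers is \emph{universal} if it represents every totally positive element. Over $\Z$ four squares suffice, but Siegel \cite{Si} proved that no sum of squares is universal over a totally real field other than $\Q$ and $\Q(\sqrt5)$. Once arbitrary coefficients are allowed, the necessary rank depends strongly on the field. Kim \cite{Ki} found diagonal universal forms of rank $8$ over infinitely many real quadratic fields, whereas Blomer and Kala \cite{BK1} showed that no fixed rank works for all of them. We refer to \cite{Ka} for a survey.

Let $\Delta>0$ be a non-square discriminant and $\co=\Z[\omega]$ the order of discriminant $\Delta$, where $\omega=\sqrt\Delta/2$ or $(1+\sqrt\Delta)/2$ according as $\Delta$ is even or odd. Write $\omega=[u_0,\overline{u_1,\dots,u_s}]$ with $s$ minimal. Put $\kappa=2$ for odd $s$ and $\kappa=1$ for even $s$, and define
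$$I=\{1,3,\dots,2s-1\},\qquad M_\Delta=\frac\kappa2\sum_{i\in I}u_i,\qquad M_{\Delta,\varepsilon}=\frac\kappa2\sum_{i\in I,\ u_i\geq\Delta^\varepsilon}u_i .$$
Then $M_\Delta$ is the number of additively indecomposable elements of $\co$ modulo totally positive units. Let $\md(\Delta)$ be the least rank of a diagonal universal form over $\co$. For maximal orders, the main theorem of \cite{BK2} gives
\begin{equation}\label{old}
\max\Bigl(\frac{M_\Delta}{\kappa s},\,C_\varepsilon M_{\Delta,1/8+\varepsilon}\Bigr)\leq \md(\Delta)\leq 8M_\Delta .
\end{equation}
Kala and Tinkov\'a \cite[Section 7]{KT} later obtained the lower bound $\frac12\max_{i\in I}u_i$, valid for all classical forms, and their construction replaces $8$ by $5$ when $s$ is odd. These results leave room for a loss of a factor $s$, and $s$ is expected to be typically of size $\Delta^{1/2+o(1)}$. Blomer and Kala \cite[Section 4]{BK2} raised the problem of replacing $1/s$ in \eqref{old} by an absolute constant, that is, of proving
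\begin{equation}\label{question}
\md(\Delta)\asymp M_\Delta .
\end{equation}

Our first result establishes \eqref{question} up to a factor $\Delta^{o(1)}$ for every order, and removes the exponent $1/8$ from \eqref{old}.

\begin{theorem}\label{main1}
There are an absolute constant $c>0$ and, for each $\varepsilon>0$, a constant $C_\varepsilon>0$ such that for all $\Delta$ we have
$$\max\bigl(M_\Delta\,\Delta^{-c/\log\log\Delta},\ C_\varepsilon M_{\Delta,\varepsilon}\bigr)\leq \md(\Delta)\leq \frac2\kappa M_\Delta+72s+2 .$$
\end{theorem}

Call an element of $\co$ \emph{squarefree} if it is not divisible by the square of a non-unit. Let $Q_\Delta$ be the number of squarefree indecomposables modulo squares of units. For a large class of fields we obtain \eqref{question} itself, and even the asymptotic size of the rank.

\begin{theorem}\label{main2}
There is an absolute constant $\delta>0$ with the following property. Let $\Delta$ be a sufficiently large fundamental discriminant with $M_\Delta\geq\Delta^{1/2-\delta}$. Then $\md(\Delta)=Q_\Delta(1+O(1/\log\Delta))$ and
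$$0.32\leq \frac{\md(\Delta)}{2M_\Delta/\kappa}\leq 1+O\Bigl(\frac1{\log\Delta}\Bigr).$$
The hypothesis on $M_\Delta$ holds if $\co$ has a unit of negative norm, and also if the class number is at most $\Delta^{\delta/2}$.
\end{theorem}

The constant $1$ on the right is optimal. In general, however, \eqref{question} is false: the rank can stay bounded while $M_\Delta\to\infty$.

\begin{theorem}\label{main3}
{\rm a)} For $\Delta=4\cdot9^n-8\cdot3^n+1$ with $n\geq2$ we have $M_\Delta=2n+1\asymp\log\Delta$ and $\md(\Delta)\leq32$.

{\rm b)} Assume the $abc$ conjecture. For every $n\geq2$ there are infinitely many fundamental discriminants with $M_\Delta=2n+1$ and $\md(\Delta)\leq32$.

{\rm c)} For all $\Delta$ we have $M_\Delta\ll \md(\Delta)^5\log\Delta$.
\end{theorem}

By a) and c), the maximal order of $M_\Delta$ among orders with $\md(\Delta)\leq m$ is exactly $\log\Delta$, for every fixed $m\geq32$. Part b) is the only conditional statement in these theorems.

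The bound $\md(\Delta)\geq Q_\Delta$ is implicit in \cite{BK2} and is noted in \cite[Section 7]{KT}. The difficulty is to produce squarefree indecomposables. Indecomposables come in arithmetic progressions of lengths $u_i$, and these may be far too short to sieve out large square divisors. Instead of discarding an indecomposable $ax^2$, we replace it by $ax$. If $x$ is totally positive, this is again indecomposable and has the same prime ideal divisors, so little information is lost. If $x$ has small negative norm, it gives rise to a long progression, which outweighs the indecomposables divisible by $x^2$.

We prove Theorem \ref{main1} in Sections \ref{sec:upper} and \ref{sec:lower}, Theorem \ref{main2} in Section \ref{sec:analytic}, and Theorem \ref{main3} in Section \ref{sec:bounded}.

\section{Preparation: Square divisors of indecomposables}

\subsection{Basic notation}
We write $x'$ for the conjugate of $x$, $N(x)=xx'$, and $\co^+$ for the set of totally positive elements of $\co$. An element of $\co^+$ is \emph{indecomposable} if it is not a sum of two elements of $\co^+$. An element or ideal is \emph{primitive} if no rational integer greater than $1$ divides it. For primitive $x$ we have $x\co\cap\Z=N(x)\Z$. For $x,y\in\co$ we have $xy'-x'y\in\sqrt\Delta\,\Z$, and the value is $\pm\sqrt\Delta$ exactly when $x,y$ is a $\Z$-basis of $\co$.

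We recall some classical facts, see \cite[Chapters 3 and 5]{JW} and \cite[Section 2]{BK2}. Let $p_j/q_j$ be the convergents to $\omega$, and put $\alpha_j=p_j-q_j\omega'$ and $\alpha_{-1}=1$. Then $\eta=\alpha_{s-1}$ is the fundamental unit, $N(\eta)=(-1)^s$, and $\alpha_{j+s}=\eta\alpha_j$. We use the last relation to define $\alpha_j$ for all $j\in\Z$. We have $\alpha_j>0$ and $(-1)^{j+1}\alpha_j'>0$. For $i\in I$ the positive integer $n_i=-N(\alpha_{i-1})$ satisfies
\begin{equation}\label{ni}
\frac{\sqrt\Delta}{3u_i}\leq\frac{\sqrt\Delta}{u_i+2}<n_i<\frac{\sqrt\Delta}{u_i}.
\end{equation}
Every primitive $x$ with $|N(x)|<\sqrt\Delta/2$ is of the form $\pm\alpha_j$. In particular,
\begin{equation}\label{legendre}
x\text{ primitive},\quad -\sqrt\Delta/2<N(x)<0\quad\Longrightarrow\quad x\co=\alpha_{i-1}\co\ \text{ for some }i\in I.
\end{equation}

For $i\in I$ put
$$e_{i,r}=\alpha_{i-2}+r\alpha_{i-1},\qquad E_i=\{e_{i,r}\mid 0\leq r<u_i\},\qquad \mathcal S=\bigcup_{i\in I}E_i .$$
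By \cite[Theorem 2]{DS}, $\mathcal S$ is a system of representatives for the indecomposables modulo powers of $\eta^2$. List all indecomposables in increasing order as $\beta_j$, $j\in\Z$. Up to powers of $\eta^2$, the consecutive pairs are $e_{i,r},e_{i,r+1}$ with $0\leq r<u_i$, and
\begin{equation}\label{det}
\beta_j\beta_{j-1}'-\beta_j'\beta_{j-1}=\sqrt\Delta .
\end{equation}
Thus consecutive indecomposables form a basis, and $\beta_j/\beta_j'$ increases from $0$ to $\infty$. Hence every element of $\co^+$ is a non-negative integral combination of two consecutive indecomposables.

Let $\mathcal Q$ be the set of squarefree elements of $\mathcal S$. It contains at most two units. We abbreviate
$$S=\#\mathcal S=2M_\Delta/\kappa,\qquad S_\varepsilon=2M_{\Delta,\varepsilon}/\kappa,\qquad Q=\#\mathcal Q=Q_\Delta .$$

Indecomposables are primitive. \emph{Every totally positive divisor of an indecomposable is indecomposable}, because a decomposition of the divisor can be multiplied by the cofactor. Consequently each indecomposable $\sigma$ can be written as $ax^2$ with $a\in\mathcal Q$ and $x\in\co$. We call any such $a$ a \emph{core} of $\sigma$.

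A primitive $\sigma\in\co^+$ with $N(\sigma)<\sqrt\Delta$ is indecomposable, since a totally positive summand $\beta$ would give $0<|\sigma\beta'-\sigma'\beta|<N(\sigma)$.

A \emph{split prime} is an ideal of $\co$ of prime norm $p\nmid\Delta$. If $x^2$ is primitive, then $x\co$ is a product of split primes, no two of them conjugate. Indeed, a prime dividing both $N(x)$ and $\Delta$ would divide $\Tr(x)$, and hence $x^2=\Tr(x)x-N(x)$. So $x\co$ is a primitive ideal coprime to $\Delta$, and it factors as in the maximal order.

\subsection{Estimates}
Let $\tau$ be the maximum of the divisor function on $[1,\Delta]$, so that $\tau\leq\Delta^{O(1/\log\log\Delta)}$. The proof of part b) below follows \cite[Section 4]{BK2}.

\begin{lemma}\label{squares}
{\rm a)} If $x\in\co$ and $|N(x)|=n\geq1$, then $x^2$ divides at most $2\tau(1+\sqrt\Delta/n^2)$ elements of $\mathcal S$.

{\rm b)} For $Y>0$, at most $12\tau^2\Delta/Y^2$ elements of $\mathcal S$ are divisible by some $x^2$ with $|N(x)|>Y$.
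\end{lemma}

\begin{proof}
Each $\sigma\in E_i$ forms a basis with $\alpha_{i-1}$. Hence $-\sigma\alpha_{i-1}'=(b+\sqrt\Delta)/2$ for an integer $b=b(\sigma)$, and
\begin{equation}\label{normeq}
4n_iN(\sigma)=\Delta-b^2 .
\end{equation}
The ideal $\sigma\co$ contains $\Z N(\sigma)+\Z(b+\sqrt\Delta)/2$. Both have index $N(\sigma)$ in $\co$, so they coincide. An ideal has at most two generators in $\mathcal S$. Therefore each value of $b$ arises from at most $2\tau$ elements $\sigma$.

a) If $x^2$ divides $\sigma_1$ and $\sigma_2$, then it is primitive and divides the integer $(b(\sigma_1)-b(\sigma_2))/2$. So $b$ lies in one class modulo $2n^2$, and $|b|<\sqrt\Delta$.

b) By \eqref{normeq} we have $\Delta=b^2+kn^2$ with $n=|N(x)|$ and an integer $1\leq k\leq\Delta/Y^2$. For fixed $k$ there are at most $6\tau$ pairs $(b,n)$, because $\Q(\sqrt{-k})$ has at most $6$ units and at most $\tau$ ideals of norm $\Delta$.
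\end{proof}

\begin{lemma}\label{sieve}
For $i\in I$ and $z\geq1$, at least $0.322\,u_i-O(z)$ elements of $E_i$ are not divisible by the square of any split prime of norm at most $z$.
\end{lemma}

\begin{proof}
Let $\fp$ be split of norm $p$. Then $\co/\fp^2\cong\Z/p^2\Z$, and $\alpha_{i-2},\alpha_{i-1}$ do not both lie in $\fp$. So $\fp^2\mid e_{i,r}$ for at most one class of $r$ modulo $p^2$, and each $p$ excludes at most two classes. We have $\prod_p(1-2/p^2)=0.32263\ldots$. Fix $z_0$ with $\sum_{p>z_0}2/p^2<0.0006$. By the Chinese remainder theorem, the primes $p\leq z_0$ leave at least $0.3226\,u_i-O(1)$ values of $r$. Each prime $z_0<p\leq z$ removes at most $2(u_i/p^2+1)$ more.
\end{proof}

\section{Upper bound}\label{sec:upper}

The next lemma uses the trace form of \cite[Sections 3 and 7]{KT}.

\begin{lemma}\label{edge}
Fix $i\in I$. A non-unit $a\in\mathcal Q$ is a core of at most one of the elements $e_{i,0},\dots,e_{i,u_i}$, and a unit is a core of at most two of them. In particular, $u_i\leq Q+1$.
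\end{lemma}

\begin{proof}
The element $\lambda=-\alpha_{i-1}'/\sqrt\Delta$ is totally positive, $\Tr(\lambda\co)\subset\Z$, and $\Tr(\lambda e_{i,r})=1$ for all $r$. So $\Tr(\lambda axy)$ is a positive definite integer-valued bilinear form on $\co\cong\Z^2$, of determinant $N(\lambda a)\Delta=n_iN(a)$. Distinct elements $e_{i,r}=ax^2$ give non-proportional vectors $x$ of length one. These are orthogonal, by the Cauchy--Schwarz inequality and integrality. Hence there are at most two, and if there are two, then the determinant is $1$.
\end{proof}

The bound $4Q+8$ below is a variant of the constructions in \cite{Ki,BK2}. The other upper bound rests on the fact that one variable per indecomposable suffices away from the ends of a progression.

\begin{theorem}\label{upper}
We have $Q\leq\md(\Delta)\leq\min(4Q+8,\ Q+72s+2)$.
\end{theorem}

\begin{proof}
If $\sum a_jx_j^2$ represents $\sigma\in\mathcal Q$, then $\sigma=a_jx_j^2$ for a single $j$, and $x_j$ is a unit. This gives the lower bound.

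For the upper bounds it suffices to represent all $\alpha=ce_r+de_{r+1}$, where $e_r=e_{i,r}$, $i\in I$, $0\leq r<u_i$ and $c,d\in\Z_{\geq0}$. As $e_r,e_{r+1}$ generate $\co$, a common core must be a unit. By the four square theorem it is therefore enough to use each non-unit of $\mathcal Q$ four times as a coefficient, and each unit eight times. This takes at most $4Q+8$ variables.

For the last bound, use each non-unit of $\mathcal Q$ once and each unit twice. By Lemma \ref{edge}, the resulting form represents
\begin{equation}\label{edgesum}
\sum_{t=0}^{u_i}y_t^2e_{i,t}\qquad\text{for every $i\in I$ and all }y_t\in\Z .
\end{equation}
Add four variables with coefficient $e_{i,t}$ for each $i\in I$ and each $0\leq t\leq u_i$ with $\min(t,u_i-t)\leq8$. The rank is now at most $Q+2+72s$, and the added variables represent $\alpha$ if $r\leq7$ or $r\geq u_i-8$.

Let $8\leq r\leq u_i-9$. Write $\alpha=A(e_r+e_{r+1})+(2B+C)e_t$ with $t\in\{r,r+1\}$, integers $A,B\geq0$, and $C\in\{0,1\}$. Choose integers $k_j$ with $B=k_1^2+\dots+k_4^2$ and $A=k_5^2+\dots+k_8^2$. Since the $e_r$ form an arithmetic progression,
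$$\alpha=C^2e_t+\sum_{j=1}^4k_j^2(e_{t-j}+e_{t+j})+\sum_{j=5}^8k_j^2(e_{r-j}+e_{r+1+j}).$$
The seventeen indices are distinct and lie in $[0,u_i]$. So $\alpha$ is of the form \eqref{edgesum}.
\end{proof}

Since $Q\leq S=2M_\Delta/\kappa$, this proves the upper bound in Theorem \ref{main1}.

\section{Lower bound}\label{sec:lower}

For $z\geq1$ let $\mathcal B(z)$ be the set of $\sigma\in\mathcal S$ that are divisible by some $x^2$ with $N(x)<-z$.

\begin{lemma}\label{negative}
For sufficiently large $\Delta$ we have $\#\mathcal B(z)\ll\tau^2(z^{-1}+\Delta^{-1/10})S_{1/10}$.
\end{lemma}

\begin{proof}
Put $n=-N(x)$. If $n\leq\Delta^{2/5}/3$, then \eqref{legendre} gives $x\co=\alpha_{i-1}\co$ for some $i\in I$, and $u_i>\sqrt\Delta/(3n)\geq\Delta^{1/10}$ by \eqref{ni}. By Lemma \ref{squares}a), this index $i$ accounts for at most
$$2\tau(1+\sqrt\Delta/n^2)\leq2\tau u_i(\Delta^{-1/10}+3/z)$$
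elements $\sigma$. The sum of these bounds over $i$ is admissible.

By Lemma \ref{squares}b), the range $n>\Delta^{2/5}/3$ accounts for $O(\tau^2\Delta^{1/5})$ elements. Suppose that there is at least one, say $\sigma\in E_j$. Then $N(\sigma)\gg\Delta^{4/5}$, so $n_j\ll\Delta^{1/5}$ by \eqref{normeq} and $u_j\gg\Delta^{3/10}$ by \eqref{ni}. Hence $\Delta^{1/5}\ll\Delta^{-1/10}S_{1/10}$.
\end{proof}

\begin{lemma}\label{radical}
There is a map $\phi:\mathcal S\setminus\mathcal B(1)\to\mathcal Q$ with the following properties. The quotient $k(\sigma)=N(\sigma)/N(\phi(\sigma))$ is an integer not exceeding $\Delta$. Each prime $p\mid k(\sigma)$ divides $N(\phi(\sigma))$ and is the norm of a split prime $\fp$ with $\fp^2\mid\sigma$. The map $\sigma\mapsto(\phi(\sigma),k(\sigma))$ is at most two-to-one.
\end{lemma}

\begin{proof}
Start from $\sigma$. As long as the current element has the form $ax^2$ with a non-unit $x$, we proceed as follows. The current element divides $\sigma\notin\mathcal B(1)$, so $N(x)>1$ and we may take $x\in\co^+$. We then replace $ax^2$ by $ax$. This is a totally positive divisor of $\sigma$, and so it is indecomposable. It has smaller norm, and it lies in the same prime ideals as $ax^2$.

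The process ends with a squarefree indecomposable. Let $\phi(\sigma)$ be its representative in $\mathcal Q$. Then $\sigma=\phi(\sigma)y$, where $y\co$ is a product of split primes $\fp$ with $\fp^2\mid\sigma$ and $\fp\mid\phi(\sigma)$. Since $\phi(\sigma)$ is primitive, it is not divisible by two conjugate split primes. Therefore $\phi(\sigma)$ and $N(y)=k(\sigma)$ determine $y\co$, and hence $\sigma\co$. Finally, $k(\sigma)\leq N(\sigma)\leq\Delta$ by \eqref{normeq}.
\end{proof}

Together with Theorem \ref{upper}, the next result completes the proof of Theorem \ref{main1}.

\begin{theorem}\label{lower}
We have $Q\gg_\varepsilon S_\varepsilon$ and $Q\geq S\Delta^{-c/\log\log\Delta}$ for an absolute constant $c$.
\end{theorem}

\begin{proof}
We may assume that $\varepsilon\leq1/10$ and, since $Q\geq1$, that $\Delta$ is large. Put $z=\Delta^{\varepsilon/2}$. Applying Lemma \ref{sieve} to each $E_i$ with $u_i\geq\Delta^\varepsilon$, we find at least $0.3S_\varepsilon$ elements $\sigma$ such that $|N(x)|>z$ for every non-unit $x$ with $x^2\mid\sigma$. Those of them that lie in $\mathcal B(1)$ therefore lie in $\mathcal B(z)$, which has $o(S_\varepsilon)$ elements by Lemma \ref{negative}.

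For each remaining $\sigma$, the integer $k(\sigma)\leq\Delta$ is composed of prime factors of $N(\phi(\sigma))$ that exceed $z$. There are at most $2/\varepsilon$ such primes, and each has exponent at most $2/\varepsilon$. Thus
$$0.2\,S_\varepsilon\leq2(1+2/\varepsilon)^{2/\varepsilon}\,Q,$$
which is the first claim.

For the second claim we use Rankin's trick with $t=1/\log\log\Delta$. For a positive integer $R\leq\Delta$, the number of $k\leq\Delta$ composed of primes dividing $R$ is at most
$$\Delta^t\prod_{p\mid R}(1-p^{-t})^{-1}\leq\Delta^{O(t)} .$$
Indeed, at most $2t\log\Delta$ primes $p\geq\sqrt{\log\Delta}$ divide $R$, and each contributes a factor below $3$. Each smaller prime contributes $O(1/t)$. Lemmas \ref{radical} and \ref{negative} and the first claim now give
$$S\leq\Delta^{O(t)}Q+\#\mathcal B(1)\leq\Delta^{O(t)}Q+O(\tau^2S_{1/10})\leq\Delta^{O(t)}Q.\qedhere$$
\end{proof}

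\section{Analytic estimates}\label{sec:analytic}

In this section $\Delta$ is a large fundamental discriminant with narrow class number $h^+$. We adapt the contour argument of \cite[Section 5]{BK2} to the narrow class group.

If $\chi$ is a character of this group, then $L(\xi,\chi)$ is the $L$-function of an automorphic representation of $\mathrm{GL}_2/\Q$ of conductor $\Delta$. By the subconvexity theorem of Michel and Venkatesh \cite[Theorem 1.1]{MV}, there is an absolute constant $0<\delta_0<1/10$ such that
\begin{equation}\label{subconvex}
L(1/2+it,\chi)\ll(1+|t|)\,\Delta^{1/4-\delta_0}.
\end{equation}
Put $\rho=L(1,\chi_\Delta)/(h^+\zeta(2))$, where $\chi_\Delta$ is the quadratic character of conductor $\Delta$.

\begin{lemma}\label{analytic}
For $Y\geq2$ we have, with absolute implied constants,
\begin{gather}
\rho\sqrt\Delta\log\Delta\ll S+\Delta^{1/2-\delta_0/2},\label{a1}\\
s\ll\rho\sqrt\Delta+\Delta^{1/2-\delta_0},\qquad
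\sum_{i\in I,\ u_i<Y}u_i\ll\rho\sqrt\Delta\log Y+Y^{1/2}\Delta^{1/2-\delta_0}.\label{a2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the set of primitive ideals with a generator of negative norm. These are the primitive ideals in the narrow class of $\sqrt\Delta\,\co$, so
$$\sum_{\fa\in\mathcal N}(N\fa)^{-\xi}=\frac1{h^+\zeta(2\xi)}\sum_\chi\overline\chi(\sqrt\Delta\,\co)L(\xi,\chi).$$
Fix a smooth function $W\geq0$ that is supported in $[1/2,4]$ and equals $1$ on $[1,2]$. We apply Mellin inversion and move the contour to $\Re\xi=1/2$, using \eqref{subconvex} and $1/\zeta(1+2it)\ll\log(2+|t|)$. For $k\geq1$ this gives
\begin{equation}\label{count}
\sum_{\fa\in\mathcal N}W\Bigl(\frac{2^kN\fa}{\sqrt\Delta}\Bigr)=2^{-k}\rho\sqrt\Delta\int_0^\infty W(x)\,dx+O\bigl(2^{-k/2}\Delta^{1/2-\delta_0}\bigr).
\end{equation}

By \eqref{ni} and \eqref{legendre} we have $3S\geq\sum\sqrt\Delta/N\fa$, the sum being over $\fa\in\mathcal N$ with $N\fa<\sqrt\Delta/2$. Multiplying \eqref{count} by $2^k$ and summing over $16\leq2^k\leq\Delta^{\delta_0}$, we obtain \eqref{a1}.

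The map $i\mapsto\alpha_{i-1}\co$ from $I$ to $\mathcal N$ is at most two-to-one. So the number of $i\in I$ with $2^{-k}\leq n_i/\sqrt\Delta<2^{1-k}$ is at most twice \eqref{count}, and these indices satisfy $2^k/6<u_i<2^k$. Summing over all $k\geq1$ bounds $s=\#I$. Summing with weight $2^k$ over $2^k<6Y$ gives the other bound in \eqref{a2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $0<\delta\leq\delta_0/4$ and $M_\Delta\geq\Delta^{1/2-\delta}$. Then \eqref{a1} gives $\rho\sqrt\Delta\ll S/\log\Delta$, and \eqref{a2} gives
$$s\ll S/\log\Delta,\qquad S-S_{3\delta}\leq(C\delta+o(1))S,$$
where $C$ does not depend on $\delta$. Fix $\delta$ so small that $C\delta\leq0.001$.

Put $z=\Delta^{2\delta}$ and apply Lemma \ref{sieve} to the $E_i$ with $u_i\geq\Delta^{3\delta}$. For large $\Delta$ we find at least $0.321S$ elements of $\mathcal S$ that are not divisible by any $x^2$ with $1<|N(x)|\leq z$. There are at most $\tau$ ideals of each norm $n\leq\Delta$. So Lemma \ref{squares} shows that the number of elements divisible by some $x^2$ with $|N(x)|>z$ is
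$$\ll\tau^2\sum_{z<n\leq\Delta^{1/3}}\Bigl(1+\frac{\sqrt\Delta}{n^2}\Bigr)+\tau^2\Delta^{1/3}\ll\tau^2\bigl(\Delta^{1/2-2\delta}+\Delta^{1/3}\bigr)=o(S).$$
Therefore $0.32S\leq Q\leq S$. Both estimates for $\md(\Delta)$ now follow from Theorem \ref{upper} and $s\ll S/\log\Delta$.

If there is a unit of negative norm, then $s$ is odd and $n_s=1$, so $M_\Delta\geq u_s>\sqrt\Delta-2$. If the class number is at most $\Delta^{\delta/2}$, then $\rho\gg\Delta^{-3\delta/4}$ by Siegel's lower bound for $L(1,\chi_\Delta)$, and \eqref{a1} gives $M_\Delta\gg\Delta^{1/2-3\delta/4}$. In both cases the hypothesis holds for large $\Delta$.
\end{proof}

\section{Universal forms of bounded rank}\label{sec:bounded}

\subsection{A construction}
We use discriminants of generalized Shanks type. Such families are well known for their explicit continued fractions and units, see \cite{PPW}. We choose one in which every indecomposable is associated to a power of one element or of its conjugate.

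\begin{prop}\label{example}
Let $n\geq2$, let $q\geq1$ be odd, and put
$$p=2q+1,\qquad B=2p^n-q,\qquad\Delta=B^2-4p^n .$$
Then $\Delta$ is a non-square discriminant, $M_\Delta=2n+1$, and $\md(\Delta)\leq32$.
\end{prop}

\begin{proof}
As $B$ is odd and $B>p^n+1$, we have $\Delta\equiv1\pmod4$ and $(B-2)^2<\Delta<B^2$. So $\Delta$ is not a square. The elements $\theta=(B+\sqrt\Delta)/2$ and $\pi=2\theta-1$ are totally positive, with $N(\theta)=p^n$ and $N(\pi)=4p^n-2B+1=p$. Put $\epsilon=\theta/\pi'^{\,n}$, which has norm $1$. Define $\gamma_j$ for all $j\in\Z$ by
$$\gamma_{2k}=\pi^k,\quad\gamma_{2k+1}=\theta/\pi'^{\,k}=\epsilon\pi'^{\,n-k}\quad(0\leq k\leq n),\qquad\gamma_{j+2n+1}=\epsilon\gamma_j .$$
Using $1+\pi=2\theta$ and $\gamma_{-1}=\theta'$, we find
\begin{align*}
\gamma_{-1}+\gamma_1&=B\gamma_0,\\
\gamma_{2k}+\gamma_{2k+2}&=2p^k\gamma_{2k+1}&&(0\leq k<n),\\
\gamma_{2k-1}+\gamma_{2k+1}&=2p^{n-k}\gamma_{2k}&&(1\leq k\leq n).
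\end{align*}
Thus $\gamma_{j-1}+\gamma_{j+1}=b_j\gamma_j$ with integers $b_j\geq2$ for all $j$. Since $\gamma_0=1$ and $\gamma_1=\theta$, all $\gamma_j$ lie in $\co^+$ and satisfy $\gamma_j\gamma_{j-1}'-\gamma_j'\gamma_{j-1}=\sqrt\Delta$. In particular $\epsilon$ is a unit, and $\gamma_j/\gamma_j'$ increases from $0$ to $\infty$. So every element of $\co^+$ is a non-negative integral combination of two consecutive $\gamma_j$, and every indecomposable is one of the $\gamma_j$.

Conversely, let $\ell:\co\to\Z$ be the linear form with $\ell(\gamma_j)=\ell(\gamma_{j+1})=1$. Since all $b_k\geq2$, induction in both directions gives $\ell(\gamma_k)\geq1$ for all $k$. Hence $\ell\geq1$ on $\co^+$, and $\gamma_j$ is indecomposable.

Totally positive units are indecomposable, and $\gamma_0$ is the only unit among $\gamma_0,\dots,\gamma_{2n}$. So $\epsilon$ generates the totally positive units, and $M_\Delta=2n+1$. Every squarefree indecomposable is a power of $\epsilon$ times $1$, $\pi$ or $\pi'$. Thus $Q\leq6$, and Theorem \ref{upper} gives $\md(\Delta)\leq32$.
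\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}{\rm a)} and {\rm b)}]
Part a) is the case $q=1$.

For b), fix $n$ and put $q=2y+1$, so that $\Delta=f(y)$ with $f\in\Z[y]$. Granville \cite[Theorem 1]{Gr} proved under the $abc$ conjecture that an integer polynomial takes squarefree values at a positive proportion of the positive integers, provided that it has no repeated root and the greatest common divisor of its values is squarefree. The second condition holds because $f(-1)=5$.

For the first condition, substitute $p=X^2$. Then
$$4\Delta=(4p^n-p+1)^2-16p^n=\prod_{\mu,\nu\in\{\pm1\}}(2X^n+\mu X+\nu).$$
The sum or difference of any two factors is a non-zero monomial, and $0$ is not a root of any factor. So no two factors have a common root. A repeated root of one factor would satisfy both $|X|^{n-1}=1/(2n)$ and $|X|=n/(n-1)$, which is impossible. Hence $f(y)$ is squarefree for infinitely many $y\geq1$. These values are $1$ modulo $4$, so they are fundamental discriminants.
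\end{proof}

\subsection{The construction is extremal}
By Theorem \ref{upper}, part c) of Theorem \ref{main3} follows from the next result.

\begin{theorem}
We have $S\ll Q^5\log\Delta$.
\end{theorem}

\begin{proof}
Put $L=\log\Delta$. We may assume that $\Delta$ is large and, by Theorem \ref{lower}, that $Q\leq\Delta^{0.01}$. Lemma \ref{edge} gives $u_i+2\leq4Q$, so $n_i>\Delta^{0.49}/4$ for all $i\in I$. By \eqref{normeq}, every indecomposable has norm at most $\Delta^{0.51}$. If $x^2$ divides an indecomposable, then $|N(x)|\leq\Delta^{0.255}$, and \eqref{legendre} forces $N(x)>0$. We may therefore always take such an $x$ in $\co^+$.

\smallskip
\emph{Step 1: a lattice.} For each prime $p$ that is the norm of a split prime, choose one such ideal $\fp$. For a finitely supported integer vector $v=(v_p)$ put
$$\fa(v)=\prod_{v_p>0}\fp^{v_p}\prod_{v_p<0}\fp'^{\,-v_p},\qquad\|v\|=\sum_p|v_p|\log p=\log N\fa(v).$$
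The ideal $\fa(v)\fa(\tilde v)$ is a rational multiple of $\fa(v+\tilde v)$. So the vectors $v$ for which $\fa(v)$ has a totally positive generator form a group $\Lambda$.

Let $\sigma\in\mathcal S$, and write $\sigma=a_1x^2$ with $a_1\in\mathcal Q$ and $x\in\co^+$. Then $x$ is indecomposable, so $x=a_2y^2$ with $a_2\in\mathcal Q$ and $y\in\co^+$. Hence $\sigma=a_1a_2^2y^4$, and
\begin{equation}\label{SA}
S\leq Q^2A,\qquad\text{where }A=\#\{v\in\Lambda\mid\|v\|\leq0.13L\}.
\end{equation}
It remains to prove $A\ll Q^3L$. We may assume $\Lambda\neq0$. Let $f$ be a shortest non-zero vector of $\Lambda$, and put $w=\|f\|$. If $v\in\Lambda$ and $\|v\|<\min(2w,L/2)$, then a totally positive generator of $\fa(v)$ is indecomposable, and it is squarefree by the minimality of $w$. Thus
\begin{equation}\label{short}
\#\{v\in\Lambda\mid\|v\|<\min(2w,L/2)\}\leq Q .
\end{equation}
If $w>0.07L$, this gives $A\leq Q$. From now on let $w\leq0.07L$.

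\smallskip
\emph{Step 2: neighbours.} Let $v\in\Lambda$ with $\|v\|<L/4$, and let $x\in\co^+$ generate $\fa(v)$. Then $x^2$ is primitive of norm less than $\sqrt\Delta$, so $x^2=\beta_j$ for some $j$. The element $\theta(v)=\beta_j\beta_{j-1}'\in\co^+$ does not depend on the choice of $x$. By \eqref{det} and $\beta_{j-1}<\beta_j$ we have
\begin{equation}\label{theta}
\theta(v)-\theta(v)'=\sqrt\Delta,\qquad0<\theta(v)'<e^{2\|v\|}<\sqrt\Delta,\qquad\fa(2v)\mid\theta(v).
\end{equation}
In particular $\theta(v)$ is primitive.

We claim that $\theta(v)$ takes at most $Q$ values. The argument resembles the classical proof that minimal vectors of a lattice are incongruent modulo $2$ up to sign. If $\beta_{j-1}=ay^2$ with $a\in\mathcal Q$ and $y\in\co^+$, then $\theta(v)=a'z^2$ with $z=xy'\in\co^+$. Suppose that $\theta_1=a'z_1^2$ and $\theta_2=a'z_2^2$ arise in this way from the same $a$. Then $\gamma=a'z_1z_2\in\co$ satisfies $\gamma=\sqrt{\theta_1\theta_2}$ and $\gamma'=\sqrt{\theta_1'\theta_2'}$. By \eqref{theta} we have $0<\gamma-\gamma'<2\sqrt\Delta$, so $\gamma=\gamma'+\sqrt\Delta$. Squaring gives $\theta_1'+\theta_2'=2\sqrt{\theta_1'\theta_2'}$. Hence $\theta_1=\theta_2$, and the claim follows.

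\smallskip
\emph{Step 3: moving along a line.} Let $v$ be counted by $A$. Put $v_j=v+jf$ and $J=\{j\in\Z\mid\|v_j\|<L/4\}$. By convexity $J$ is an interval containing $0$, and its elements are $O(L)$ since $w\geq\log2$.

Suppose that $\theta(v_j)$ were constant on $J$. Then all the $\fa(v_j)$ would divide one primitive element, so no coordinate of $v_j$ would change sign on $J$. Thus $\|v_j\|$ would be an affine function of $j\in J$. This is impossible, because at both endpoints of $J$ it is at least $L/4-w>\|v_0\|$.

So there are two consecutive vectors $v_j$ with indices in $J$ and different values of $\theta$. Call them $b$ and $c$, where $\|b\|\leq\|c\|$. Let $\fa(g)$ be the product of all split primes, with multiplicity, that divide both $\theta(b)$ and $\theta(c)$. This primitive ideal divides the non-zero rational integer $\theta(b)-\theta(c)=\theta(b)'-\theta(c)'$, and so does its norm. By \eqref{theta} we get $\|g\|<2\|c\|$.

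Let $\fa(d)$ be the greatest common divisor of $\fa(b)$ and $\fa(c)$. Then $\fa(2d)$ divides both $\fa(2b)$ and $\fa(g)$, and $\|b\|+\|c\|-2\|d\|=\|b-c\|=w$. Therefore
$$\|2b-g\|\leq(2\|b\|-2\|d\|)+(\|g\|-2\|d\|)<2w .$$
The vector $g$ depends only on the pair $(\theta(b),\theta(c))$, so by Step 2 it takes at most $Q^2$ values. For fixed $g$, any two possible vectors $b$ differ by a vector of $\Lambda$ of length less than $2w$. By \eqref{short} there are at most $Q$ of them. Finally, each $b$ comes from $O(L)$ vectors $v$. Hence $A\ll Q^3L$, and \eqref{SA} completes the proof.
\end{proof}

\noindent\textbf{Concluding remarks.}

(1) Let $k$ be odd with $k^2+1$ squarefree, which happens infinitely often, and let $\Delta=4(k^2+1)$. Then $s=1$ and $M_\Delta=2k$. If $x^2$ divides an indecomposable, then $|N(x)|<\sqrt\Delta/2$ by \eqref{normeq}, so $x=\pm\alpha_j$ is a unit. Hence $Q_\Delta=2k$ and $2k\leq\md(\Delta)\leq2k+74$. This shows that the coefficient of $M_\Delta$ in the upper bounds of Theorems \ref{main1} and \ref{main2} is optimal for odd $s$.

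(2) The maximal order of $M_\Delta/\md(\Delta)$ lies between $\log\Delta$ and $\Delta^{c/\log\log\Delta}$. We have not determined it. Theorem \ref{main3} suggests asking whether $M_\Delta\ll\md(\Delta)\log\Delta$ always holds.

(3) We do not know how to remove the $abc$ conjecture from Theorem \ref{main3}b). To disprove \eqref{question} unconditionally for fields, it would suffice to find one squarefree $\Delta$ in Proposition \ref{example} for each of infinitely many $n$.

\begin{thebibliography}{PPW}

\bibitem[BK1]{BK1} V. Blomer and V. Kala, \emph{Number fields without $n$-ary universal quadratic forms}, Math. Proc. Cambridge Philos. Soc. \textbf{159} (2015), 239--252.

\bibitem[BK2]{BK2} V. Blomer and V. Kala, \emph{On the rank of universal quadratic forms over real quadratic fields}, Doc. Math. \textbf{23} (2018), 15--34.

\bibitem[DS]{DS} A. Dress and R. Scharlau, \emph{Indecomposable totally positive numbers in real quadratic orders}, J. Number Theory \textbf{14} (1982), 292--306.

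\bibitem[Gr]{Gr} A. Granville, \emph{$ABC$ allows us to count squarefrees}, Int. Math. Res. Not. (1998), no. 19, 991--1009.

\bibitem[JW]{JW} M. J. Jacobson and H. C. Williams, \emph{Solving the Pell equation}, Springer, 2009.

\bibitem[Ka]{Ka} V. Kala, \emph{Universal quadratic forms and indecomposables in number fields: a survey}, Commun. Math. \textbf{31} (2023), no. 2; arXiv:2301.13222.

\bibitem[KT]{KT} V. Kala and M. Tinkov\'a, \emph{Universal quadratic forms, small norms and traces in families of number fields}, Int. Math. Res. Not. (2023); arXiv:2005.12312.

\bibitem[Ki]{Ki} B. M. Kim, \emph{Universal octonary diagonal forms over some real quadratic fields}, Comment. Math. Helv. \textbf{75} (2000), 410--414.

\bibitem[MV]{MV} P. Michel and A. Venkatesh, \emph{The subconvexity problem for $\mathrm{GL}_2$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{111} (2010), 171--271.

\bibitem[PPW]{PPW} R. D. Patterson, A. J. van der Poorten and H. C. Williams, \emph{Characterization of a generalized Shanks sequence}, Pacific J. Math. \textbf{230} (2007), 185--215.

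\bibitem[Si]{Si} C. L. Siegel, \emph{Sums of $m$-th powers of algebraic integers}, Ann. of Math. \textbf{46} (1945), 313--339.

\end{thebibliography}

\end{document}
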